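\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Goodman-Strauss theorem\\ for side-to-side substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vereshchagin proved that the hierarchical tilings and the substitution tilings of a
polygonal substitution form sofic families, provided that all supertiles are
side-to-side and some power of the substitution has a markup satisfying eight
conditions. He later removed the markup by merging tiles into specially designed
larger ones.

We give a short self-contained proof that assumes only that supertiles are
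side-to-side and uses neither a markup nor merged tiles. A decorated tile is legal if
certain quadruples of its labels belong to one fixed relation, and each quadruple of
a parent is checked by a separate child. This settles the hierarchical tilings. The
result for substitution tilings follows, because a hierarchical tiling is a
substitution tiling as soon as each of its own crowns occurs in a supertile.
\end{abstract}

\section{Introduction}

\subsection{Substitutions and Substitution Tilings}

Our terminology follows~\cite{v1}. Fix finitely many simple polygons, called
\emph{prototiles}. Two of them may have the same shape, and angles of $180^\circ$ are
permitted. A \emph{tile of the form} $\alpha$ is a translate of the prototile
$\alpha$, and a \emph{tiling} is a set of tiles with disjoint interiors. Two segments
\emph{overlap} if their intersection has positive length. A tiling is
\emph{side-to-side} if overlapping sides of its tiles always coincide.

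A \emph{substitution} $\tau$ consists of a number $\theta>1$ and, for each prototile
$\alpha$, a tiling $\tau\alpha$ of the polygon $\theta\alpha$, called a
\emph{macrotile}. We put $\tau(\alpha+v)=\tau\alpha+\theta v$ and
$\tau\T=\bigcup_{A\in\T}\tau A$, and we call $\T$ a \emph{composition} of $\tau\T$.
The tilings $\tau^nA$, where $A$ is a tile and $n\ge0$, are the \emph{supertiles}.
We study two families of tilings of the whole plane.
\begin{itemize}
\item $\T$ is a \emph{substitution tiling} if each finite subset of $\T$ lies in a
supertile.
\item $\T$ is \emph{hierarchical} if there are side-to-side tilings
$\T_0=\T,\T_1,\T_2,\dots$ with $\T_i=\tau\T_{i+1}$ for all $i$.
\end{itemize}

To \emph{decorate} a prototile is to give a color to each of its sides. A tiling by
decorated tiles is \emph{proper} if it is side-to-side and each shared side gets the
same color from both tiles. Erasing the colors gives its \emph{projection}. A family
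is \emph{sofic} if, for some finite set of decorated prototiles, it is exactly the
set of projections of proper tilings of the plane.

\subsection{The Theorems of Mozes and Goodman-Strauss}

Mozes~\cite{m} proved that substitution tilings form a sofic family for a wide class
of substitutions on the square grid. Goodman-Strauss~\cite{gs} extended this to
geometric substitutions in all dimensions $d\ge2$, under technical conditions on the
edges of tiles. On the square grid, results of this kind also follow from the
fixed-point method of Durand, Romashchenko and Shen~\cite{drs}, in which each
macrotile runs a Turing machine; see~\cite{cgpv} for a recent general form of that
method.

\subsection{The Constructions of Fernique--Ollinger and Vereshchagin}

Fernique and Ollinger~\cite{fo}, building on~\cite{o}, proposed a self-simulating
tile set for hierarchical tilings. In it, paths carry the colors of a parent tile
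from the boundary of its macrotile to a central child, which checks them.

Vereshchagin~\cite{v1} showed that their assumptions do not suffice for this
construction, and repaired it. His main theorem says that both families are sofic if
\begin{itemize}
\item[R0:] every supertile is side-to-side,
\end{itemize}
and some power of $\tau$ has a markup (central tiles, paths and names of sides)
satisfying eight further conditions R1--R8. The main difficulty is that the central
child has no room for the type of its parent. The type must therefore be reconciled
with the colors indirectly, by means of a Dichotomy Lemma and a Cyclicity Requirement.

In the subsequent paper~\cite{v2} he obtained the same conclusion from R0 alone.
There the tiles in the middle of each macrotile are merged into a large
``quasi-square'' surrounded by small ones. The substitution is extended to the new
tiles and iterated until the large quasi-square is its own central child, and paths
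are routed to selected sides of this child. The new tiles are then decorated, the
resulting set is pruned, and the merged tiles are cut up again.

\subsection{Our contribution}

We give a shorter proof that R0 alone suffices. In particular, this proves the main
theorem of~\cite{v1} in full. There are two simplifications.

(a) No child checks the whole parent. Legality is a conjunction of tests on four
labels each, and different tests are made by different children. So no child has to
resemble its parent, and paths may cross. The markup, the Dichotomy Lemma, the
Cyclicity Requirement and the quasi-squares all disappear. The substitution on
decorated tiles is deterministic, and legality is a finite condition that does not
refer to a sequence of ancestors.

(b) In~\cite{v1,v2} substitution tilings are enforced by controlling the crowns (the
patches around vertices) at every level of the hierarchy, so crowns have to be built
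into the self-simulation. We show that it is enough to control them at the lowest
level. The statement about substitution tilings then follows from the one about
hierarchical tilings.

The outer frame of the proof is inherited. Types, paths through macrotiles, and the
plan of showing that a proper tiling has a proper composition come
from~\cite{fo,v1}. Our marks play the role of the red indices of~\cite{v1}. The rule
that a label with no origin is zero, the use of crowns, and the ``only if'' half of
Lemma~\ref{l-crown} are also from~\cite{v1}. Passing to a high power to gain room is
used in~\cite{v1,v2}. Wiring data to a checker that also checks its own rule is the
idea of~\cite{drs}, although we need no model of computation. Splitting a condition
into constraints of bounded arity is a standard device of complexity theory.

\emph{The structure of the paper.} Section~\ref{s-main} states the theorem.
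Sections~\ref{s-a} and~\ref{s-b} prove its two parts, using no results from the
papers above. Section~\ref{s-scope} comments on its scope.

\section{Main Theorem}\label{s-main}

\begin{theorem}\label{th}
Let $\tau$ be a substitution all of whose supertiles are side-to-side. Then
(a) the family of hierarchical tilings is sofic, and (b) the family of substitution
tilings is sofic.
\end{theorem}

We begin with some elementary geometry. Consider a side-to-side tiling of a polygon
or of the plane. A side that does not lie on the boundary of the tiled region
overlaps a side of another tile, so it is shared by two tiles. We call such sides
\emph{inner} and the remaining ones \emph{outer}. In a tiling of the plane all sides
are inner, and so a vertex of a tile is a vertex of every tile that contains it.

\begin{lemma}\label{l-chain}
Let $\gamma$ be a compact connected subset of the tiled region. Any two tiles that
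meet $\gamma$ are linked by a chain of tiles in which consecutive tiles share a side
that meets $\gamma$.
\end{lemma}
\begin{proof}
Two tiles containing the same point $p\in\gamma$ are linked: walk around $p$ along a
small arc inside the region. Hence the classes of linked tiles cut $\gamma$ into
finitely many disjoint closed sets. As $\gamma$ is connected, there is only one class.
\end{proof}

\section{Proof of Theorem~\ref{th}(a)}\label{s-a}

\subsection{The general plan}

Each tile will store letters in a fixed number of variables. We want the children of
a tile to verify that this tile is legal. A single child cannot do so, since it would
have to store all the letters of its parent in addition to its own position.

We therefore define legality by a list of \emph{tests}. Each test requires four
letters to form a quadruple from one relation $R$. Every tile has a \emph{gate}
consisting of four variables, and one of the tests requires the gate to belong to
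$R$. For each test of the parent, \emph{including the gate test}, wires bring the
four letters to the gate of a separate child. If all children pass their gate tests,
then the parent passes all its tests.

The variables, tests and wires are fixed first. Only then do we choose a power of
$\tau$ with enough room for the wires. A higher power enlarges the alphabet but not
the number of wires, so the construction is not circular.

\subsection{Variables, tests and wires}

A prototile $\alpha$, and likewise each tile of the form $\alpha$, has the following
\emph{variables}:
\begin{itemize}
\item the \emph{type variable} $t$;
\item the four variables $g_0,g_1,g_2,g_3$ of the \emph{gate};
\item five \emph{slots} $a_0,\dots,a_4$ for each side $a$.
\end{itemize}
For each ordered pair $x,y$ of these variables, possibly equal, we introduce a symbol
$\pair{\alpha,x,y}$, called a \emph{name}. The \emph{tests} of $\alpha$ are the formal
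quadruples
\[
(g_0,g_1,g_2,g_3)\qquad\text{and}\qquad(\pair{\alpha,x,y},\,t,\,x,\,y).
\]
The first is the \emph{gate test}, and the others are the \emph{pair tests}.

Divide each side $a$ into six equal parts. The five division points, in lexicographic
order, are the \emph{terminals} of the slots $a_0,\dots,a_4$. They depend only on the
segment $a$, and not on the tile it belongs to.

For the tests $Q$ of $\alpha$ choose distinct points $p_Q$ in the interior of
$\alpha$. For each variable $x$ draw a polygonal line $\gamma_x\subset\alpha$, the
\emph{wire} of $x$, so that:
\begin{itemize}
\item[W1:] $\gamma_x$ passes through $p_Q$ whenever $x$ occurs in $Q$;
\item[W2:] if $x$ is a slot, then $\gamma_x$ meets the boundary of $\alpha$ exactly at
the terminal of $x$, and otherwise it does not meet the boundary;
\item[W3:] no point lies on five wires.
\end{itemize}
To achieve this, draw the wires one at a time. The interior of $\alpha$ stays
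connected when finitely many points are removed. So the new wire can avoid the points
$p_Q$ that it need not visit, as well as all other points where two earlier wires
meet. By adding and slightly moving bends we make it meet the earlier wires in
finitely many points. In the end each $p_Q$ lies on at most four wires, and any other
point on at most two.

By W3 and compactness there is $\eps>0$ such that, in every prototile, a set of
diameter less than $\eps$ meets at most four wires, contains at most one point $p_Q$,
and contains at most one terminal. Choose $m\ge1$ so that all prototiles have
diameter less than $\theta^m\eps$, and put $\sigma=\tau^m$. From now on ``macrotile''
refers to $\sigma$. We stretch the drawing in $\alpha$ by $\theta^m$ and lay it over
the macrotile $\sigma\alpha$, keeping the same notation. Then
\begin{itemize}
\item[W4:] each tile of $\sigma\alpha$ meets at most four wires and contains at most
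one point $p_Q$ and at most one terminal.
\end{itemize}

\subsection{Types and marks}

The tiles of the macrotiles $\sigma\alpha$ are called \emph{types}; tiles of different
macrotiles count as different types. For $0\le j\le m$, the \emph{$j$th layer} of
$\sigma\alpha$ is the supertile $\tau^j\alpha$ stretched by $\theta^{m-j}$. All layers
are side-to-side tilings of the polygon $\theta^m\alpha$.

Each side $b$ in $\sigma\alpha$ gets a \emph{mark}. If $b$ is inner, its mark is the
pair $\pair{\alpha,b}$. If $b$ is outer, its mark lists, for each $j$, the sides of
the $j$th layer that overlap $b$. These segments are recorded by their position
relative to the midpoint of $b$. Inner and outer marks are regarded as distinct.

Call a tiling $\T$ of the plane \emph{regular} if $\T,\tau\T,\dots,\tau^m\T$ are all
side-to-side. We say that a side \emph{separates} two different macrotiles if it is
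shared by a tile of one and a tile of the other. Such a side is outer in both.

\begin{lemma}\label{l-mark}
Let $\T$ be a tiling of the plane such that $\sigma\T$ is side-to-side. Then $\T$ is
regular if and only if each side separating two macrotiles $\sigma A,\sigma A'$ with
$A,A'\in\T$ has the same mark in both.
\end{lemma}
\begin{proof}
Let $\T$ be regular and let $b$ separate $\sigma A$ from $\sigma A'$. A side of the
$j$th layer of $\sigma A$ that overlaps $b$ also overlaps a side of the $j$th layer of
$\sigma A'$. These two sides coincide because $\tau^j\T$ is side-to-side. By symmetry
the two marks are equal.

Conversely, suppose that the marks agree. Let $c$ and $c'$ be overlapping sides in the
$j$th layers of $\sigma A$ and $\sigma A'$. We must show that $c=c'$. If $A=A'$, this
holds by R0. Otherwise $c\cap c'$ overlaps a side $b$ that separates the two
macrotiles. The mark of $b$ lists $c$, so $c$ is also a side of the $j$th layer of
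$\sigma A'$. Again R0 gives $c=c'$.
\end{proof}

\subsection{Decoration of tiles: the formal definition}

The \emph{letters} are $0$, the names, the types and the marks. They form a finite
alphabet. A \emph{labeled tile} is a tile with a letter assigned to each of its
variables. The color of its side $a$ is the 5-tuple of letters in $a_0,\dots,a_4$.

For each test $Q$ of $\alpha$ fix a type in $\sigma\alpha$ that contains $p_Q$, and
call it the \emph{tester} of $Q$. By W4, different tests have different testers.

We now give each variable of each type $s\in\sigma\alpha$ a \emph{source}, which is
either a letter or a variable of $\alpha$.
\begin{itemize}
\item The source of $t$ is the letter $s$.
\item If $s$ is the tester of $Q$, the sources of $g_0,\dots,g_3$ are the four entries
of $Q$. If $s$ is not a tester, they are all $0$.
\item For each side $b$ of $s$, the source of $b_0$ is the mark of $b$.
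\item The sources of $b_1,\dots,b_4$ are the variables of $\alpha$ whose wires meet
$b$, listed in a fixed order and followed by zeros. By W4 there are at most four such
variables.
\end{itemize}
Note that two types sharing a side give the same sources to its slots.

\begin{definition}
Let $A$ be a labeled tile. We label the macrotile $\sigma A$ by giving every variable
the value that its source has in $A$, the value of a letter being the letter itself.
The resulting labeled tiles are the \emph{children} of $A$. A labeled tile is called
\emph{a child} if it is a child of some labeled tile.
\end{definition}

Thus $\sigma$ acts on tilings by labeled tiles.

\begin{lemma}\label{l-proper}
Let $\T$ be a regular tiling by labeled tiles. Then $\sigma\T$ is proper if and only
if $\T$ is proper.
\end{lemma}
\begin{proof}
Children of the same tile always agree on a shared side. Let $b$ separate $\sigma A$
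from $\sigma A'$. The two slots $b_0$ agree by Lemma~\ref{l-mark}. By W2, wires meet
$b$ only at terminals, and by W4 each of the two macrotiles has at most one terminal
on $b$.

Suppose that $b$ contains the terminal of a slot $a_i$ of $A$. Then $b$ overlaps
$\theta^ma$, so $a$ overlaps a side of $A'$ and hence is a side of $A'$. The same point
is therefore the terminal of the slot $a_i$ of $A'$. This also holds with $A$ and $A'$
exchanged. So either $b_1,\dots,b_4$ are zero in both macrotiles, or their sources are
$a_i,0,0,0$ in both, where $a$ is a common side of $A$ and $A'$. In the second case the
colors of $b$ match exactly when $A$ and $A'$ agree on $a_i$. Every slot of every side
in $\T$ arises in this way, since its terminal lies on some outer side of the
macrotile.
\end{proof}

\subsection{Legal Tiles}

The \emph{value} of a test on a labeled tile is the quadruple of letters obtained by
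replacing the variables with their values.

\begin{definition}
Let $R$ consist of $(0,0,0,0)$ and the values of all pair tests on all children. A
labeled tile \emph{passes} a test if the value of the test belongs to $R$. It is
\emph{legal} if it passes all its tests.
\end{definition}

\begin{lemma}\label{l-child}
A labeled tile passes all its pair tests if and only if it is a child.
\end{lemma}
\begin{proof}
Children pass the pair tests by the definition of $R$. Conversely, let $B$ pass them
all. The first entry of a pair test identifies the prototile and the two variables.
So for any variables $x,y$ of $B$, some child of the same form as $B$ agrees with $B$
on $t$, $x$ and $y$. In particular, the value of $t$ in $B$ is a type
$s\in\sigma\alpha$ of the same form as $B$, and all these children have type $s$.

It follows that a variable of $B$ whose source in $s$ is a letter holds that letter,
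and that two variables with the same source hold the same letter. Give each variable
of $\alpha$ that serves as a source in $s$ this common letter, and label the other
variables of $\alpha$ arbitrarily. Then $B$, up to translation, is the child of type
$s$ of the resulting tile.
\end{proof}

Our decorated prototiles are the legal labeled prototiles, with the type variable and
the gate forgotten. There are finitely many of them. The forgotten values do not
affect the colors, so in any tiling we may restore them, in any legal way, tile by
tile.

\subsection{Correctness of the construction}

We show first that every hierarchical tiling can be decorated, and then that no other
tiling can.

\begin{prop}\label{p-easy}
Every hierarchical tiling is the projection of a proper tiling by legal tiles.
\end{prop}
\begin{proof}
Let $\T_0,\T_1,\dots$ be the sequence from the definition of a hierarchical tiling.
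The tilings $\T_m,\T_{2m},\dots$ are regular. Each tile of $\T_{km}$ has a parent in
$\T_{(k+1)m}$, and its place in the macrotile of the parent is a type. So each of its
variables has a source, which is a letter or a variable of the parent.

Starting from any variable, pass to its source, then to the source of that, and so on.
If this chain ends in a letter, assign that letter to the variable. If it is infinite,
assign $0$. Now every variable has the value of its source, so every tile is a child
of its parent.

\emph{The labeled tiling $\T_0$ is proper.} For a given $n$, consider another
labeling of $\T_0$: fill all variables of $\T_{nm}$ with zeros and apply $\sigma$
$n$ times. It is proper by Lemma~\ref{l-proper}. On any given variable it agrees with
our labeling for all large $n$. Hence our labeling is proper too.

\emph{All tiles are legal.} Being children, they pass the pair tests. Consider the
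gate of a tile. If the tile is not a tester, the gate is $(0,0,0,0)$. If it is the
tester of a pair test, the gate is the value of that test on the parent, which is
itself a child. In both cases the gate belongs to $R$. If the tile is the tester of
the gate test, its gate equals that of its parent, and we repeat the argument for the
parent. Either we eventually reach one of the first two cases, or all four chains of
sources are infinite and the gate is $(0,0,0,0)$.
\end{proof}

\begin{prop}\label{p-comp}
Every proper tiling $\T$ of the plane by legal tiles equals $\sigma\T'$ for some
regular proper tiling $\T'$ by legal tiles.
\end{prop}
\begin{proof}
By Lemma~\ref{l-child}, all tiles of $\T$ are children.

\emph{The tiles form macrotiles.} Let $B\in\T$ have type $s\in\sigma\alpha$. Denote by
$A(B)$ the translate of $\alpha$ whose macrotile has $B$ in the place $s$. Let $b$ be
an inner side of $s$, and let $B'$ be the neighbor of $B$ across the corresponding
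side. Then $B'$ carries the same mark $\pair{\alpha,b}$ on that side. So $B'$ has the
other type of $\sigma\alpha$ adjacent to $b$, and $A(B')=A(B)$. By
Lemma~\ref{l-chain}, with $\gamma=\theta^m\alpha$, the whole macrotile $\sigma A(B)$
occurs in $\T$ with the correct types. Thus the tiles $A(B)$ form a tiling $\T'$ of
the plane with $\sigma\T'=\T$, labels aside. The marks in $\T$ match, so $\T'$ is
regular by Lemma~\ref{l-mark}.

\emph{The parents can be labeled.} Let $x$ be a variable of $A\in\T'$. We claim that
all variables in $\sigma A$ with source $x$ hold the same letter. Within one tile this
is true because the tile is a child. Every tile that has such a variable meets
$\gamma_x$; for gate variables this is W1. By Lemma~\ref{l-chain}, any two of these
tiles are linked by a chain whose shared sides meet $\gamma_x$. Each of those sides
has a slot with source $x$, and the two tiles sharing the side agree on this slot.
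This proves the claim.

Assign this letter to $x$. (There is such a letter, as $x$ occurs in a test.) Now
$\T=\sigma\T'$ as labeled tilings, and $\T'$ is proper by Lemma~\ref{l-proper}.

\emph{The parents are legal.} The value of a test $Q$ on $A\in\T'$ is the content of
the gate of the tester of $Q$ in $\sigma A$. It belongs to $R$, because the tester
passes its own gate test.
\end{proof}

Starting from a proper tiling $\T_0$ by legal tiles and applying
Proposition~\ref{p-comp} repeatedly, we obtain regular tilings $\T_m,\T_{2m},\dots$
with $\T_{km}=\sigma\T_{(k+1)m}$. Erase the labels and put
$\T_{km-j}=\tau^j\T_{km}$ for $0<j<m$. By regularity all these tilings are
side-to-side, so the projection of $\T_0$ is hierarchical. Together with
Proposition~\ref{p-easy}, this proves Theorem~\ref{th}(a).

\section{Proof of Theorem~\ref{th}(b)}\label{s-b}

\begin{definition}
In a side-to-side tiling of the plane, the \emph{crown} at a vertex $V$ is the set of
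tiles containing $V$. A crown is \emph{allowed} if it is a subset of a supertile.
\end{definition}

All tiles of the crown have $V$ as a vertex, so there are finitely many crowns up to
translation. Each tile is covered by the interiors of the crowns at its vertices, and
up to translation there are finitely many such covers. Taking the least of their
Lebesgue numbers, we obtain $\delta>0$ with the following property:
\begin{itemize}
\item[($*$)] in any side-to-side tiling of the plane, the tiles meeting a given set of
diameter less than $\delta$ all belong to one crown.
\end{itemize}

\begin{lemma}\label{l-crown}
A tiling $\T$ of the plane is a substitution tiling if and only if it is hierarchical
and all its crowns are allowed.
\end{lemma}
\begin{proof}
Let $\T=\{A_1,A_2,\dots\}$ be a substitution tiling. It is side-to-side by R0, and
its crowns are allowed by definition. To show that it is hierarchical, it suffices to
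find a composition that is again a substitution tiling. For $n\ge2$ choose a supertile
$S_n$ with $A_1,\dots,A_n\in\tau S_n$. For each $i$ there are only finitely many tiles
$B$ with $A_i\in\tau B$. So along a diagonal subsequence the following holds: for
every $i$, one such tile $B_i$ belongs to $S_n$ for all large $n$. Each finite subset
of $\T'=\{B_1,B_2,\dots\}$ then lies in some $S_n$. In particular $\T'$ is a tiling.
The tiling $\tau\T'$ includes $\T$, which covers the plane, so $\tau\T'=\T$. Thus
$\T'$ is the required composition.

Conversely, let $\T_0=\T,\T_1,\dots$ be side-to-side tilings with
$\T_i=\tau\T_{i+1}$, and let all crowns of $\T_0$ be allowed. Denote by $X_i$ the set
of crowns of $\T_i$, up to translation. We claim that
\[
X_{i+1}=X_{j+1}\quad\Longrightarrow\quad X_i=X_j.
\]
Indeed, let $D$ be the crown of $\T_i$ at $V$. Applying ($*$) to the point $V/\theta$,
we find a crown $C$ of $\T_{i+1}$ with $D\subset\tau C$. A copy of $C$ occurs in
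$\T_{j+1}$, so a copy of $D$ occurs in $\T_j$. This copy surrounds its central vertex
and hence is a crown of $\T_j$. The claim follows by symmetry.

The sets $X_i$ take finitely many values, so for some $i$ we have $X_i=X_j$ for
infinitely many $j>i$. Applying the claim $i$ times gives $X_0=X_{j-i}$. Hence there
are arbitrarily large $n$ for which all crowns of $\T_n$ are allowed.

Let $F\subset\T_0$ be finite. Choose such an $n$ for which the union of $F$ has
diameter less than $\theta^n\delta$. By ($*$) we have $F\subset\tau^nC$ for a crown $C$
of $\T_n$. This crown lies in a supertile $S$, and so $F$ lies in the supertile
$\tau^nS$.
\end{proof}

Now take the decorated tiles from part (a). Let each of them choose, for each of its
vertices $V$, an allowed crown at $V$ that contains the tile itself. Add to the color
of every side the crowns chosen for its two ends, recorded by their position relative
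to the side. With all possible choices we get a finite set of decorated prototiles.

A hierarchical tiling whose crowns are allowed can be properly decorated with the new
tiles: decorate it as in (a) and choose the actual crowns. Conversely, the projection
of a proper tiling by the new tiles is hierarchical by (a). By Lemma~\ref{l-chain},
with $\gamma=\{V\}$, all tiles around a vertex $V$ have chosen the same crown for $V$.
This allowed crown contains each of them, so the actual crown at $V$ is allowed. By
Lemma~\ref{l-crown}, the projections of proper tilings are exactly the substitution
tilings. This proves Theorem~\ref{th}(b).

\section{The Scope of the Main Theorem}\label{s-scope}

The only hypothesis to verify is R0. It holds automatically when the prototiles are
translates of one square, which gives the version of Mozes' theorem stated
in~\cite{v1}. Triangular prototiles, which conflict with R8 and have to be regrouped
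in~\cite{v1}, need no special treatment. Neither do substitutions with small
macrotiles.

We have made no attempt to keep the number of decorated tiles small. We also do not
treat substitutions of finite local complexity that violate R0. For those, see~\cite{v2},
where soficity is proved with a more general notion of local rule.

\end{document}
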